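\documentclass[a4paper]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{enumerate}
\usepackage[top=1in, bottom=1.25in, left=1.25in, right=1.25in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Fix}{\operatorname{Fix}}

\title{Minimal $3$-generated $6$-transposition groups:\\ an elementary classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In their work on Majorana algebras, A.~Mamontov, A.~Staroletov and M.~Whybrow classified the finite minimal $3$-generated $6$-transposition groups. Their proof depends on coset enumerations in GAP and on Glauberman's $Z^*$-theorem.

We give a short proof of the same classification that can be checked by hand. It uses no computer calculation, no $Z^*$-theorem and no odd order theorem. The deepest result required is Frobenius's theorem on regular normal subgroups.
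\end{abstract}

\section{Introduction}

The product of two $2A$-involutions of the Monster has order at most $6$. Majorana theory, founded by Ivanov \cite{Ivanov09}, axiomatizes the idempotents of the Griess algebra attached to these involutions. Ivanov et al.\ \cite{IPSS10} determined the Majorana algebras with two generating axes, and it follows from their result that the same bound holds in every Majorana algebra. The study of algebras with three generating axes therefore leads to groups generated by three $6$-transpositions.

These groups are far from being classified. Khasraw, McInroy and Shpectorov \cite{KMS22} treated the case of $4$-transpositions. Afanasev and Mamontov \cite{AM23} treated most of the cases in which two of the generators commute. Both papers use machine computation.

Mamontov, Staroletov and Whybrow \cite{MSW19} singled out the minimal $3$-generated groups and classified the finite ones. This is the main group-theoretic result of their paper, and their computation of minimal $3$-generated Majorana algebras starts from it. Their proof runs through the possible orders of the three products of generators. In each case they add relations, enumerate cosets, and search the quotients of the resulting groups, among which are $2\times PSU_3(4)$ and $((3^4:A_5):2):2$. When all products have order $5$, they use instead the $Z^*$-theorem \cite{Glaub66} and, implicitly, the solvability of groups of odd order.

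In Section~2 we reprove this classification; the computation of the algebras is not reconsidered. After two kinds of generating triples have been recognized from the Coxeter groups $A_3$, $B_3$, $H_3$ and $\widetilde A_2$, there are two steps. If two of the transpositions commute, a look at centralizers produces a central involution, and the group can then be written down. If no two commute, a count of fixed-point-free permutations produces an abelian normal subgroup. This count replaces both the $Z^*$-theorem and the enumerations for products of orders $3$ and $5$.

Several ingredients are borrowed. Viewing the group as a quotient of a triangle group, and changing the generating triple, are ideas from \cite{MSW19}. Composing conjugations inside dihedral subgroups of twice odd order is a device used in \cite{MSW19} and \cite{AM23}. The language of points and lines comes from the theory of Fischer's $3$-transposition groups. The count in Proposition~\ref{p:count} refines the usual proof of Jordan's theorem on derangements, and it contains a transitivity argument of Gleason \cite{Gleason56}. No result of \cite{MSW19} is assumed.

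\section{Minimal 3-generated 6-transposition groups}

A \emph{$6$-transposition group} is a pair $(G,D)$, where $D$ is a set of involutions that generates the group $G$, is closed under conjugation, and satisfies $|ab|\le 6$ for all $a,b\in D$. In \cite{MSW19} the identity may belong to $D$; deleting it affects nothing below. We call a subgroup \emph{small} if it is generated by at most two elements of $D$.

\begin{defn}[\cite{MSW19}]
The pair $(G,D)$ is \emph{minimal $3$-generated} if $G$ is generated by at most three elements of $D$, and every proper subgroup generated by elements of $D$ is small.
\end{defn}

\noindent\textbf{Notation.} We write $x^g=g^{-1}xg$. The dihedral group of order $2n$ is $D_{2n}$, and a \emph{four-group} is a copy of $D_4$. As usual, $p^k$ is elementary abelian, $p^{1+2}$ is extraspecial of exponent $p$, and a colon indicates a split extension.

\medskip
We prove the following statement, which is \cite[Theorem 2.2]{MSW19}.

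\begin{thm}\label{t:main}
If $(G,D)$ is a finite minimal $3$-generated $6$-transposition group and $G\ne1$, then $G$ is one of these groups:
\begin{enumerate}[(i)]
\item $D_{2n}$ with $n\in\{1,2,3,4,5,6,10\}$;
\item $2^3$, $S_4$, $GL(2,3)$ or $A_5$;
\item $p^2:2\cong\langle x,y,z\mid x^p=y^p=[x,y]=z^2=x^zx=y^zy=1\rangle$ with $p\in\{3,5\}$;
\item $(2m\times2):2\cong\langle x,y,z\mid x^{2m}=y^2=[x,y]=z^2=x^zx=y^zx^my=1\rangle$ with $m\in\{2,3\}$; here $D\setminus\{x^m\}$ equals $y^G\cup z^G\cup(xz)^G$ if $m=2$, and equals $y^G\cup z^G$ if $m=3$;
\item $p^{1+2}:2\cong\langle x,y,z\mid x^p=y^p=[x,y]^p=[x,[x,y]]=[y,[x,y]]=z^2=x^zx=y^zy=1\rangle$ with $p\in\{3,5\}$;
\item $(5^2:3):2\cong\langle x,y,z,w\mid x^5=y^5=z^3=[x,y]=w^2=x^wy^{-1}=y^zyx^{-1}=z^wz=1\rangle$.
\end{enumerate}
\end{thm}

\begin{rmk}\label{r:orders}
The presentations (iii)--(vi) define groups of order at most $2p^2$, $8m$, $2p^3$ and $150$, because $\langle x,y\rangle$ is normal in each of them. For (vi), conjugating $y^z=xy^{-1}$ by $w$ gives $x^{z^{-1}}=yx^{-1}$, and hence $x^z=y^{-1}$. So a group of the stated order is identified once we find generators that satisfy the relations.
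\end{rmk}

\subsection{Preliminaries}

Let $(G,D)$ be as in Theorem~\ref{t:main}. Small groups and $2^3$ appear in the list, so from now on \emph{$G$ is neither small nor isomorphic to $2^3$}. By minimality, no three elements of $D$ generate $2^3$.

Let $a,b\in D$ and $n=|ab|\ge2$. The elements $a(ab)^i$ are the \emph{reflections} of $\langle a,b\rangle$, and they all lie in $D$. We use three simple facts.
\begin{description}
\item[(D1)] If $n$ is even, the involution $e$ of $\langle ab\rangle$ commutes with $a$ and $b$, and $ae,be\in D$.
\item[(D2)] If $n$ is odd, exactly one reflection of $\langle a,b\rangle$ interchanges $a$ and $b$ by conjugation. We call it the \emph{midpoint} of $a$ and $b$. Any $s\in D$ with $a^s=b$ satisfies $(as)^2=ab$, so either $|as|=2n$, or $s\in\langle a,b\rangle$ and $s$ is the midpoint. The first alternative is impossible if $n=5$.
\item[(D3)] If $n\ge4$ and $c\in D\setminus\langle a,b\rangle$, then $\langle a,b,c\rangle$ has order at least $16$, and so it equals $G$.
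\end{description}

\begin{lem}\label{l:pgroup}
Let $G=\langle a,b,c\rangle$ with $a,b,c\in D$ and $|ab|=|ac|=p$, an odd prime. If $P=\langle ab,ac\rangle$ has order dividing $p^3$, then $G$ is as in (iii) or (v).
\end{lem}

\begin{proof}
The involution $z=a$ inverts $x=ab$ and $y=ac$, so $G=P:\langle z\rangle$. As $G$ is not small, $P$ is not cyclic. Hence either $P$ is abelian of order $p^2$, or $|P|=p^3$ and $[x,y]$ is central in $P$ of order $p$. Now apply Remark~\ref{r:orders}.
\end{proof}

\begin{defn}
A triple $(a,b,c)$ of elements of $D$ has \emph{type} $(|ab|,|bc|,|ac|)$. It is \emph{spherical} if its type is $(2,3,n)$ with $n\in\{3,4,5\}$. It is \emph{equilateral} if its type is $(3,3,3)$ and $c\notin\langle a,b\rangle$.
\end{defn}

For the Coxeter groups in the next proof, see \cite[Chapters 2 and 4]{Humphreys}.

\begin{lem}\label{l:coxeter}
If there is a spherical triple, then $G\cong S_4$ or $A_5$. If there is an equilateral triple, then $G$ is one of $S_4$, $3^2:2$, $3^{1+2}:2$ and $(5^2:3):2$.
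\end{lem}

\begin{proof}
The only small groups with an element of order $3$ are $S_3$ and $D_{12}$. They have no element of order $4$ or $5$, and each of their reflections lies in just one subgroup $S_3$. So they contain no triple of either kind, and every such triple $(a,b,c)$ generates $G$.

If the triple is spherical, then $G$ is a quotient of the Coxeter group $S_4$, $2\times S_4$ or $2\times A_5$. The only proper quotients that preserve the type are $(2\times S_4)/2$ and $(2\times A_5)/2$. The groups $2\times S_4$ and $2\times A_5$ themselves are excluded, since in each of them three orthogonal reflections generate $2^3$.

If the triple is equilateral, then $G$ is a quotient of the affine Weyl group $W=\Lambda:S$ of type $\widetilde A_2$. Here $\Lambda=\mathbb Z[\omega]$, where $\omega$ is a primitive cube root of unity, and $S=\langle a,b\rangle\cong S_3$ acts by the maps $v\mapsto\omega^iv$ and $v\mapsto-\omega^i\bar v$, with $ab$ acting as $\omega$. Put $r=a^b$. Then $x=rc$ is the translation by a root, which we take to be $1$.

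Let $A$ be the image of $\Lambda$ in $G$, so that $G=AS$. If the abelian normal subgroup $A\cap S$ of $S$ were non-trivial, then $ab$ would lie in $A$ and centralize it. This would give $|A|\le|\Lambda/(1-\omega)\Lambda|=3$ and $G=S$. Hence $G=A:S$, and $A$ has exponent $n=|x|$, where $2\le n\le6$.

If $x^\ell\neq1$, then $rx^\ell$ is a reflection of $\langle r,c\rangle$ outside $S$. Its products with $a$ and $b$ are images of rotations of order $3$ in $W$. So $(a,b,rx^\ell)$ is again equilateral and generates $G$, which means that $A^\ell=A$. It follows that $n$ is prime.

If $n=3$, then $\langle ab,ac\rangle\le A\langle ab\rangle$ has order dividing $27$, and Lemma~\ref{l:pgroup} applies. If $n=2$ or $5$, then $\Lambda/n\Lambda$ is a field, so $A=\Lambda/n\Lambda$. For $n=2$ we get $2^2:S_3\cong S_4$. For $n=5$, the translations $x=1$ and $y=-\omega$, together with $z=ab$ and $w\colon v\mapsto-\omega\bar v$, satisfy the relations (vi).
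\end{proof}

In view of this lemma, we assume from now on that \emph{there are no spherical and no equilateral triples}. In particular,
\begin{equation}\label{e:star}
\text{if }a,b,c\in D,\quad |ab|=2\quad\text{and}\quad|ac|=3,\quad\text{then}\quad|bc|\in\{2,6\}.
\end{equation}

\subsection{Proof of Theorem~\ref{t:main}: case $D$ contains commuting elements}

We first deal with central involutions, and then show that a commuting pair always produces one.

\begin{lem}\label{l:central}
Suppose that a central involution $u$ of $G$ lies in $D$ or is a product of two elements of $D$. Then $G$ is $D_{12}$, $D_{20}$, $GL(2,3)$ or a group from (iv).
\end{lem}

\begin{proof}
Suppose first that $u\in D$. Take $a\in D\setminus\{u\}$ and $b\in D\setminus\langle u,a\rangle$. If $\langle u,a,b\rangle$ is not small, then $G=\langle u\rangle\times\langle a,b\rangle$. Here $|ab|$ is odd, since otherwise the elements $u,a,ae$ from (D1) generate $2^3$. So $G\cong D_{12}$ or $D_{20}$. If $\langle u,a,b\rangle$ is small, it is $D_8$ or $D_{12}$ with center $\langle u\rangle$, and $au\in D$. Thus we may assume in every case that $a,au\in D$ for some $a$.

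We claim that
\begin{equation}\label{e:pairs}
\text{if }d\in D\setminus\langle a,u\rangle,\text{ then }du\in D,\text{ and either }a^d=au\text{ or }\{|ad|,|adu|\}=\{3,6\}.
\end{equation}
If $|ad|$ is odd, then $du$ is conjugate to $au$, so $du\in D$ and $2|ad|=|adu|\le6$. If $|ad|$ is even, let $e$ be the involution of $\langle ad\rangle$. The commuting elements $a,au,ae\in D$ do not generate $2^3$, so $e\in\langle a,u\rangle$. Then $d\neq ae$, that is, $|ad|\ne2$. So $d$ commutes with $e$ but not with $a$ or $au$. Hence $e=u$, and \eqref{e:pairs} follows from (D1). In particular $du\in D$ for all $d\in D\setminus\{u\}$, so \eqref{e:pairs} holds for \emph{every} $a\in D\setminus\{u\}$.

Choose $a,b\in D\setminus\{u\}$ with $|ab|=6$ if possible, and with $|ab|=4$ otherwise. Then $M=\langle a,b\rangle\cong D_{4m}$, with $m\in\{2,3\}$, has center $\langle u\rangle$. Take $c\in D\setminus M$. By (D3), $G=\langle M,c\rangle$.

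Suppose that $a^c=au$ and $b^c=bu$, as must happen if $m=2$. Then $c$ normalizes $M$, so $|G|=8m$. The elements $x=ab$, $y=c$ and $z=a$ satisfy the relations (iv). Since $(x^iy)^2=x^{2i}$ and $(zx^iy)^2=u$, the involutions of $G$ other than $u=x^m$ are $y$, $yu$ and the $2m$ reflections of $M$. These all lie in $D$, and they form the classes listed in (iv).

Otherwise $m=3$ and $M=S\times\langle u\rangle$, where $S\cong S_3$ has involutions $a_1,a_2,a_3\in D$. At most one of the orders $|a_ic|$ is $4$, since if $c$ multiplies two of the $a_i$ by $u$, it does so to every reflection of $M$. If none is $4$, then two of these orders are equal, say $|a_1c|=|a_2c|\in\{3,6\}$. Then $(a_1,a_2,c)$ or $(a_1,a_2,cu)$ is equilateral, which is excluded. So, after renumbering and replacing $c$ by $cu$ if necessary, the generators $a_1,a_2,c$ of $G$ satisfy
\[
a_1^2=a_2^2=c^2=(a_1a_2)^3=(a_2c)^3=1,\qquad (a_1c)^2=u,\qquad u^2=1,\qquad u\text{ is central}.
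\]
Modulo $u$ these are the Coxeter relations of $S_4$, so they define a group of order at most $48$. Every proper quotient of $S_4$ identifies $a_1$ with $c$, so $G/\langle u\rangle\cong S_4$ and $|G|=48$. The matrices
\[
\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
\begin{pmatrix}1&-1\\0&-1\end{pmatrix},\qquad
\begin{pmatrix}1&0\\0&-1\end{pmatrix}
\]
generate $GL(2,3)$ and satisfy the same relations. Therefore $G\cong GL(2,3)$.
\end{proof}

For $a\in D$, let $C_a$ be the subgroup generated by the elements of $D$ that commute with $a$. If $a\notin Z(G)$, then $C_a$ is proper, and hence small.

\begin{lem}\label{l:four}
Suppose that $D\cap Z(G)=\varnothing$, and let $V$ be a four-group generated by two elements of $D$. Then $C_a=V$ for at least two elements $a\in V\cap D$.
\end{lem}

\begin{proof}
If $a\in V\cap D$ and $C_a\ne V$, then $C_a$ is $D_8$ or $D_{12}$ with center $\langle a\rangle$, and all three involutions of $V$ lie in $D$. So it suffices to rule out distinct $a,b\in V\cap D$ with $C_a\neq V\ne C_b$.

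Suppose that $C_a\cong C_b\cong D_8$. Take reflections $s\in C_a\setminus V$ and $t\in C_b\setminus V$. They normalize $V$ and induce the transpositions of $\{a,b,ab\}$ fixing $a$ and $b$, respectively. So $3$ divides $|st|$, and $ss^t=(st)^2$ has order $3$. Since $s^t$ interchanges $a$ and $b$, we have $|as^t|=4$. Thus $(a,s,s^t)$ is spherical; a contradiction.

By symmetry we may now suppose that $C_b\cong D_{12}$. Take a reflection $w\in C_b$ with $|aw|=3$, and a reflection $c\in C_a\setminus V$. By \eqref{e:star}, $|cw|$ is $2$ or $6$. If it is $6$, then $(w,w^c,a)$ has type $(3,3,3)$ and is not equilateral, so $a\in\langle w,w^c\rangle$. Then $a$ and $c$ are distinct commuting reflections of $\langle c,w\rangle\cong D_{12}$, so $ac$ commutes with $w$. Replacing $c$ by $ac$ if necessary, we may assume that $c$ commutes with $w$.

Now $\langle b,c\rangle$ centralizes $\langle a,w\rangle\cong S_3$. It is therefore a non-abelian subgroup of $C_a$ that does not contain $a$. Hence $|bc|=3$ and $\langle a,w,b,c\rangle\cong S_3\times S_3$. But then the elements $ab,wb,ac$ of $D$ form an equilateral triple; a contradiction.
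\end{proof}

\begin{lem}\label{l:nocommuting}
Suppose that no central involution of $G$ lies in $D$ or is a product of two elements of $D$. Then no two distinct elements of $D$ commute.
\end{lem}

\begin{proof}
Otherwise, Lemma~\ref{l:four} gives $a,a'\in D$ such that $V=\langle a,a'\rangle=C_a=C_{a'}$ is a four-group. Put $u=aa'$, and let $d\in D$ be any element that does not commute with $u$.

If $|ad|$ is even, the involution $e$ of $\langle ad\rangle$ lies in $V$, because $ae\in C_a$. As $d$ commutes with $e$, we get $e\in\{a,a'\}$ and $d\in C_e=V$, which is absurd. So $|ad|$ is odd, and so is $|a'd|$. By \eqref{e:star},
\begin{equation}\label{e:five}
|ad|=|a'd|=5\quad\text{for every }d\in D\text{ that does not commute with }u.
\end{equation}
Such a $d$ exists, since $u\notin Z(G)$. Fix one, let $m$ be the midpoint of $a$ and $d$, and let $n$ be the midpoint of $a'$ and $d$. Then $a,a',d,m,n$ lie in one conjugacy class $X$, and $a^{mn}=a'$.

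Suppose that $u\in X$. Then $C_u=V$, so \eqref{e:five} applies to all of $D\setminus V$. Thus a product of two elements of $X$ has order $1$, $2$ or $5$, and it lies in $X$ if its order is $2$. Both $m$ and $n$ interchange $V$ and $C_d$, so $mn$ normalizes $V$. It acts non-trivially on $V$, so $|mn|=2$ and $mn\in X$. But $a^{mn}=a'$ then gives $|a\cdot mn|=4$; a contradiction.

Hence $u\notin X$, and every $x\in X$ commutes with exactly one other element $x'\in X$. Put $u_x=xx'$, so that $u_a=u$ and $u_x^g=u_{x^g}$ for $g\in G$. The element $m$ interchanges $a$ with $d$ and $a'$ with $d'$, while $n$ interchanges $a'$ with $d$ and $a$ with $d'$. It follows that $m^n$ also interchanges $a$ and $d$, so $m^n=m$ by (D2). Since $n\ne m$, we have $n=m'$ and $mn=u_m$.

Now $a^{u_m}=a'$ says that $u_{m^a}=u_m^a=u_mu_a$. Conjugating by the midpoint of $a$ and $m$ gives $u_{a^m}=u_au_m$. These two involutions are mutually inverse, so they are equal. Hence $u_d=u_{a^m}$ commutes with both $a^m$ and $m^a$. As $|am|=5$, the reflections $a^m$ and $m^a$ are distinct and generate $\langle a,m\rangle$. Therefore $u=u_d^m=u_d$ commutes with $d$; a contradiction.
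\end{proof}

\subsection{Proof of Theorem~\ref{t:main}: case $D$ contains no commuting elements}\label{s:odd}

By Lemmas~\ref{l:central} and~\ref{l:nocommuting}, we may assume that no two distinct elements of $D$ commute. By (D1), their products have order $3$ or $5$, so $D$ is a single conjugacy class.

We call the elements of $D$ \emph{points}. A \emph{line} is the set of reflections of a small subgroup $D_6$ or $D_{10}$. Two distinct points lie on exactly one line, there is more than one line, and any three non-collinear points generate $G$. The group $G$ acts on points and lines by conjugation.

For a line $L$ of size $p$, let $T_L$ be the subgroup of order $p$ in $\langle L\rangle$. Its non-identity elements are products $ab$ of distinct points. They fix no point, since $c^{ab}=c$ gives $c^a=c^b$, and then $a=b$ by (D2). The stabilizer of $L$ acts on $\langle L\rangle\cong D_{2p}$ by automorphisms. So it acts on $L\cong\mathbb Z/p$ by affine maps, with $T_L$ inducing the translations. Note that an affine map is a translation if it has no fixed point, and also if it commutes with a non-trivial translation.

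We need two textbook results \cite[Theorems 4.5.1 and 7.4.3]{Gorenstein}.
\begin{itemize}
\item (Frobenius) A finite transitive permutation group in which only the identity fixes two points has a regular normal subgroup.
\item (Burnside) A finite group with a central Sylow $p$-subgroup $P$ is the direct product of $P$ and a subgroup of order prime to $p$.
\end{itemize}

\begin{prop}\label{p:count}
There are distinct lines $L$ and $L'$ such that $T_L$ stabilizes $L'$.
\end{prop}

\begin{proof}
Suppose that each $T_L$ stabilizes no line other than $L$. We work in the transitive permutation group $\Gamma=G/Z(G)$ on $D$, and identify $T_L$ with its image. If $1\ne x\in\Gamma$, then its set of fixed points $\Fix(x)$ is empty, a point or a line. We call $x$ a \emph{derangement} if $\Fix(x)$ is empty.

Let $K_L\le\Gamma$ be the pointwise stabilizer of $L$. The elements that act on $L$ as translations form the group $A_L=T_L\times K_L$. If $1\neq x\in A_L$, then $T_L$ commutes with $x$ and so stabilizes $\Fix(x)$. Hence $\Fix(x)$ is empty or equals $L$. This has two consequences:
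\begin{enumerate}[(a)]
\item $A_L\setminus K_L$ is exactly the set of derangements that stabilize $L$;
\item $K_L\cap A_{L'}=1$ whenever $L\neq L'$.
\end{enumerate}
For a derangement $x$, let $t(x)$ be the number of lines that it stabilizes. The main point is to show that $t(x)$ is at most $1$ on average.

\smallskip
\emph{Step 1: derangements that stabilize several lines.} Let $h$ be a derangement with $t=t(h)\ge2$, and let $\mathcal L$ be the set of lines that it stabilizes. If $L,L'\in\mathcal L$ are distinct, then $h^{|L|}\in K_L\cap A_{L'}=1$. So $h$ has prime order $p$, and all lines of $\mathcal L$ have size $p$.

The group $H=C_\Gamma(h)$ acts on $\mathcal L$. For each $L\in\mathcal L$ it contains $T_L$, which fixes $L$ and has orbits of length $p$ on the other lines. So the $H$-orbit of $L$ has length $1$ modulo $p$, and any other $H$-orbit has length divisible by $p$. As $L$ is arbitrary, $H$ is transitive on $\mathcal L$ and $t\equiv1\pmod p$.

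Suppose that $x\in H$ stabilizes two lines $L,L'\in\mathcal L$. It commutes with $h$, so it lies in $A_L\cap A_{L'}$. For some $i$ we then have $xh^{-i}\in K_L\cap A_{L'}=1$. Thus Frobenius's theorem applies to $H/\langle h\rangle$ acting on $\mathcal L$. By Burnside's theorem, the preimage of the regular normal subgroup is $\langle h\rangle\times O_h$, where $O_h$ has order $t$, is normal in $H$, and is regular on $\mathcal L$.

Let $1\ne y\in O_h$. Then $y$ is a derangement, since otherwise $\Fix(y)$ would be $h$-invariant, and hence a line of $\mathcal L$ stabilized by $y$. Moreover, $h$ and $y$ are both powers of $hy$, so $hy$ fixes no point and stabilizes no line. Therefore the coset $hO_h$ consists of derangements, and
\begin{equation}\label{e:coset}
\sum_{x\in hO_h}t(x)=t(h)=|hO_h|.
\end{equation}

\smallskip
\emph{Step 2: the cosets $hO_h$ for different $h$ are disjoint.} Let $\pi\subseteq\{3,5\}$ be the set of sizes of lines. It suffices to show that no prime in $\pi$ divides $|O_h|$, for then $h$ is the $\pi$-part of each element of $hO_h$. We know that $p$ does not divide $|O_h|$. Suppose that $\pi=\{p,q\}$ with $q\neq p$, and take $L\in\mathcal L$.

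The number of Sylow $q$-subgroups of $O_h$ is prime to $p$, so $T_L$ normalizes one of them, say $R$. For a line $M$ of size $q$, the action of $T_M$ shows that the number of lines of size $q$ is $1$ modulo $q$. So $R$ stabilizes such a line. It acts semiregularly on that line, so $|R|\le q$. Since $p$ does not divide $q-1$, the groups $R$ and $T_L$ commute. Then $R$ stabilizes $L$, the only line stabilized by $T_L$. But $O_h$ is regular on $\mathcal L$, so $R=1$.

\smallskip
\emph{Step 3: the count.} Let $\delta$ be the number of derangements. Outside the cosets $hO_h$, every derangement has $t(x)\le1$. So (a), \eqref{e:coset} and Step~2 give
\[
\delta\ \ge\ \sum_{x}t(x)\ =\ \sum_L(|L|-1)\,|K_L|,
\]
where $x$ runs over the derangements and $L$ over the lines. On the other hand, $\sum_{x\in\Gamma}(|\Fix(x)|-1)=0$ by the orbit-counting lemma, that is,
\[
\delta=|D|-1+\sum_L(|L|-1)(|K_L|-1).
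\]
Comparing the two, we obtain $\sum_L(|L|-1)\le|D|-1$. The lines through one point already contribute $|D|-1$ to this sum, and some line misses that point; a contradiction.
\end{proof}

The next lemma completes the proof of Theorem~\ref{t:main}.

\begin{lem}\label{l:last}
The group $G$ is as in (iii) or (v).
\end{lem}

\begin{proof}
Take $L$ and $L'$ from Proposition~\ref{p:count}, and put $p=|L|$. We first show that $T_L$ lies in an elementary abelian normal subgroup $E$ of $G$ of order at most $p^2$.

A generator $g$ of $T_L$ acts on $L'$ without fixed points. So $|L'|=p$ and $g=g'k$, where $g'$ generates $T_{L'}$ and $k\in G$ centralizes $\langle L'\rangle$. Hence $T_LT_{L'}=\langle g',k\rangle$ is elementary abelian and is normalized by $L'$. If $T_{L'}$ stabilizes $L$, then by symmetry $L$ also normalizes this group, and we take $E=T_LT_{L'}$. If not, then $T_L=T_L^{g'}$ is normalized by the two distinct lines $L$ and $L^{g'}$, and we take $E=T_L$.

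Let $a,b\in L$ be distinct and let $c\in D\setminus L$, so that $G=\langle a,b,c\rangle$. If these points can be chosen with $|ac|=p$, then $\langle ab,ac\rangle\le E\langle ac\rangle$ has order dividing $p^3$, and Lemma~\ref{l:pgroup} applies.

Otherwise the product of $c$ with every point of $L$ has order $q$, where $\{p,q\}=\{3,5\}$. If $q=3$, then $|c^ab|=|cb^a|=3$, so $(c,c^a,b)$ is equilateral, which is excluded. If $q=5$, then $|\mathrm{Aut}(E)|$ divides $48$, so $ac$ centralizes $E$. But then $bc=(ba)(ac)$ has order $15$; a contradiction.
\end{proof}

\begin{rmk}
Finiteness of $G$ was used only in Proposition~\ref{p:count}. The computations of \cite{MSW19} dispense with it in one further situation, namely when the orders of products are exactly $3$ and $5$. Our argument does not recover this addition to Theorem~\ref{t:main}.
\end{rmk}

\begin{rmk}
If all products of distinct elements of $D$ have the same odd prime order $p$, then Lemma~\ref{l:pgroup} and Section~\ref{s:odd} do not need $p\le5$. In this case Step~2 is immediate and the last paragraph of the proof of Lemma~\ref{l:last} is not needed. So the classification of the finite groups in the class $\mathcal K_p$ of \cite[Section 2.3]{MSW19} also follows, for every odd prime $p$, without the $Z^*$-theorem.
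\end{rmk}

\begin{thebibliography}{99}

\bibitem{AM23} V.~A.~Afanasev and A.~S.~Mamontov, On 3-generated 6-transposition groups, arXiv:2303.14144.

\bibitem{Glaub66} G.~Glauberman, Central elements in core-free groups, \emph{J. Algebra} \textbf{4} (1966), 403--420.

\bibitem{Gleason56} A.~M.~Gleason, Finite Fano planes, \emph{Amer. J. Math.} \textbf{78} (1956), 797--807.

\bibitem{Gorenstein} D.~Gorenstein, \emph{Finite Groups}, 2nd ed., Chelsea, New York, 1980.

\bibitem{Humphreys} J.~E.~Humphreys, \emph{Reflection Groups and Coxeter Groups}, Cambridge University Press, 1990.

\bibitem{Ivanov09} A.~A.~Ivanov, \emph{The Monster Group and Majorana Involutions}, Cambridge University Press, 2009.

\bibitem{IPSS10} A.~A.~Ivanov, D.~V.~Pasechnik, \'A.~Seress and S.~Shpectorov, Majorana representations of the symmetric group of degree 4, \emph{J. Algebra} \textbf{324} (2010), 2432--2463.

\bibitem{KMS22} S.~Khasraw, J.~McInroy and S.~Shpectorov, Enumerating 3-generated axial algebras of Monster type, \emph{J. Pure Appl. Algebra} \textbf{226} (2022), 106816.

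\bibitem{MSW19} A.~Mamontov, A.~Staroletov and M.~Whybrow, Minimal 3-generated Majorana algebras, \emph{J. Algebra} \textbf{524} (2019), 367--394; arXiv:1809.03184.

\end{thebibliography}

\end{document}
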